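\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=6.5in,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,enumitem,array}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\W}{\mathbf W}
\newcommand{\EW}{\mathcal E^{\{\mathbf W\}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\operatorname{Id}}

\title[Uniqueness from one measurement and without compactness]
{Uniqueness from one measurement and without compactness in the anisotropic Calder\'on problem}
\author{Claude}
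\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The anisotropic Calder\'on problem asks whether boundary measurements determine a Riemannian manifold of dimension $n\ge3$.
Chen, Jiang, Liu and Tao proved that the whole Dirichlet-to-Neumann map determines a quasianalytic metric on a compact manifold, and this is now known for smooth metrics.
We show that in the quasianalytic case a single measurement suffices.
The input is fixed in advance and may be supported in an arbitrarily small boundary patch, and the manifold need only be complete, with unknown topology.
Quasianalyticity is the exact threshold: in a non-quasianalytic Denjoy--Carleman class with the usual stability properties, no finite set of inputs suffices, even within a conformal class.
Finally, for smooth metrics and the whole local map, we remove both compactness and completeness: the data determine the manifold precisely up to a closed set of capacity zero.
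\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n\ge3$ with nonempty boundary, and put $M^\circ=M\setminus\partial M$.
When $M$ is compact, a real function $f$ on $\partial M$ has a unique harmonic extension $u_g^f$, and the Dirichlet-to-Neumann (DtN) map is
\[
  \Lambda_gf=\partial_{\nu_g}u_g^f|_{\partial M},
\]
where $\nu_g$ is the outward unit normal.
We call $f$ an \emph{input}, and $\Lambda_gf$, or its restriction to an open set, a \emph{measurement}.
For $\Gamma\subset\partial M$ open, the local map $\Lambda_g^\Gamma$ sends $f\in C_c^\infty(\Gamma)$ to $(\Lambda_gf)|_\Gamma$.
The anisotropic form of Calder\'on's problem~\cite{Cal} asks whether $\Lambda_g^\Gamma$ determines $(M,g)$ up to an isometry fixing $\Gamma$.
To know this map is to know infinitely many measurements.

Chen, Jiang, Liu and Tao~\cite[Theorem~1.1 and Corollary~1.2]{CJLT} gave a positive answer for metrics in a quasianalytic Denjoy--Carleman class on a compact manifold.
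In this paper we obtain their conclusion from one measurement, under weaker hypotheses, and we prove that this reduction of the data characterizes quasianalyticity.
We also determine what the whole local map sees of an arbitrary smooth manifold.

Uniqueness for real-analytic metrics is due to Lee and Uhlmann~\cite{LeU} and to Lassas and Uhlmann~\cite{LaU}.
It was extended to complete analytic manifolds with compact boundary in~\cite{LTU}, and reproved in~\cite{LLS} by the Poisson embedding, on which \cite{CJLT} builds.
Shortly after \cite{CJLT} appeared, the preprint~\cite{OAI} settled the problem for smooth metrics on a compact manifold.
C\^arstea, Feizmohammadi, Krupchyk and Uhlmann~\cite{CFKU} simplified that proof, and recovered also the compact manifold itself and lower order terms.
All of these theorems use the whole local map.
For the problems with a fixed potential or a fixed nonzero frequency, a threshold between analytic and Gevrey regularity was found in~\cite{DEHKN}.

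Uniqueness from finitely many measurements has mostly been studied for unknowns with finitely many parameters, such as polygonal inclusions~\cite{FI} and finite-dimensional families of coefficients~\cite{AS,APSS}; see also~\cite{Ran} on single random measurements.
Three measurements determine a bordered Riemann surface~\cite{HM}, and one determines a potential in the fractional problem~\cite{GRSU}.
For the wave equation, Helin, Lassas and Oksanen~\cite{HLO} encoded many sources in the singularities of a single one.
Our input plays a similar role at the boundary.
An elliptic equation does not carry singularities into the interior, however, so the global geometry has to be reached in another way.
To our knowledge, Theorem~\ref{thm:one} below is new even for real-analytic metrics.

\subsection{Main results}

Two manifolds $M_1,M_2$ \emph{share} $\Gamma$ if the $(n-1)$-manifold $\Gamma$ is identified with a nonempty open subset of each $\partial M_j$.
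Completeness refers to the length distance.
An \emph{isometry} is a diffeomorphism, smooth up to the boundary, that preserves the metric tensors.

\subsubsection{One measurement for quasianalytic metrics}

\begin{definition}\label{def:weight}
A \emph{weight} is a logarithmically convex sequence $\W=(W_k)_{k\ge0}$ of positive numbers with $W_0=1$.
It is \emph{quasianalytic} if $\sum_{k\ge1}W_{k-1}/W_k=\infty$.
It is \emph{moderate} if $W_1=1$, the sequence $\widehat W_k=W_k/k!$ is logarithmically convex, and $W_{j+k}\le C^{j+k}W_jW_k$ for some $C$ and all $j,k$.
The class $\EW$ consists of the smooth functions that locally satisfy $|\partial^\alpha a|\le C^{|\alpha|+1}W_{|\alpha|}$ for all $\alpha$.
\end{definition}

The weights admitted in \cite{CJLT} are moderate and quasianalytic, and so is the analytic weight $k!$.
For a moderate weight, $\EW$ is closed under differentiation, products, composition, local inversion and solution of ordinary differential equations.
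Moreover, solutions of elliptic equations with coefficients and right-hand side in $\EW$ belong to $\EW$ in the interior.
These facts do not require quasianalyticity; see~\cite{Fur} and \cite[Lemma~2.1(i)--(ii)]{CJLT}.
As in \cite{CJLT}, manifolds and tensors of class $\EW$ are defined chartwise, with extensions of this class across the boundary.
Our uniqueness theorem needs only the following intrinsic condition.

\begin{definition}\label{def:geodesic}
Let $\W$ be a quasianalytic weight.
A smooth manifold $(M,g)$ with curvature tensor $R$ is \emph{$\W$-quasianalytic along geodesics} if, for each geodesic $c:[0,1]\to M$ and all parallel fields $X,Y$ along $c$, there is $C$ such that
\[
  \Bigl|\frac{\dd^k}{\dd t^k}\bigl\langle R(X,\dot c)\dot c,Y\bigr\rangle\Bigr|\le C^{k+1}W_k
  \qquad(k\ge0,\ 0\le t\le1).
\]
\end{definition}

This holds if $|\nabla^kR|\le C^{k+1}W_k$ locally on $M$.
By the closure properties above, it holds for metrics of class $\EW$ when $\W$ is moderate.
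It passes to subdomains whose boundary is merely smooth.

\begin{definition}\label{def:probe}
A positive function $f\in C^2(\Gamma)$ is a \emph{probe} if
\begin{enumerate}[label=(P\arabic*)]
\item its wave front set is all of $T^*\Gamma\setminus0$;
\item every $C^\infty$ diffeomorphism $\psi$ between open subsets of $\Gamma$ with $f\circ\psi=f$ is the identity.
\end{enumerate}
\end{definition}

The definition involves neither a metric nor a weight.
For every finite $m\ge2$, a generic nonnegative $C^m$ input on $\Gamma$ is a probe (Lemma~\ref{lem:generic}).

\begin{theorem}\label{thm:one}
Let $n\ge3$ and let $\W$ be any quasianalytic weight.
Let $(M_1,g_1)$ and $(M_2,g_2)$ be complete connected $n$-manifolds which share $\Gamma$ and are $\W$-quasianalytic along geodesics.
Let $f$ be a probe on $\Gamma$, and let $u_j\in C(M_j)$ be nonnegative solutions of
\[
  \Delta_{g_j}u_j=0\ \text{ in }M_j^\circ,\qquad
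  u_j=f\ \text{ on }\Gamma,\qquad
  u_j=0\ \text{ on }\partial M_j\setminus\Gamma.
\]
If
\begin{equation}\label{eq:data}
  \partial_{\nu_{g_1}}u_1=\partial_{\nu_{g_2}}u_2
  \quad\text{on some nonempty open set }V\subset\Gamma,
\end{equation}
then there is an isometry $F:(M_1,g_1)\to(M_2,g_2)$ with $F|_\Gamma=\Id$.
\end{theorem}

The normal derivatives are classical because $f\in C^2$.
For compact manifolds, \eqref{eq:data} says that $\Lambda_{g_1}f=\Lambda_{g_2}f$ on $V$.
In the noncompact case no condition is imposed at infinity.

In the setting of \cite{CJLT} the input can also be taken smooth.
For $M$ compact and $2\le m\le\infty$, let $X_+^m(\Gamma)$ be the closure in $C^m(\partial M)$ of the nonnegative functions in $C_c^\infty(\Gamma)$.
This is a complete metrizable space.

\begin{corollary}\label{cor:smooth}
Let $\W$ be moderate and quasianalytic, and let $M$ be a compact connected $\EW$ manifold of dimension $n\ge3$.
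Let $V\subset\Gamma\subset\partial M$ be nonempty and open, and let $2\le m\le\infty$.
Every $f$ in a residual subset of $X_+^m(\Gamma)$ has the following property.
Whenever two metrics $g_1,g_2$ of class $\EW$ satisfy
\[
  \Lambda_{g_1}f=\Lambda_{g_2}f\quad\text{on }V,
\]
there is an $\EW$ diffeomorphism $F:M\to M$ with $F^*g_2=g_1$ and $F|_\Gamma=\Id$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:smooth} contains Theorem~1.1 and Corollary~1.2 of \cite{CJLT}, with the whole map replaced by its value on one function.
Theorem~\ref{thm:one} also drops compactness, the a priori identification of the two manifolds, the quasianalyticity of the boundary, and the conditions (A1)--(A3) of \cite{CJLT}, of which only logarithmic convexity of $\W$ remains.
\end{remark}

\subsubsection{Necessity of quasianalyticity}

\begin{theorem}\label{thm:finite}
Let $\W$ be moderate and not quasianalytic.
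Let $(M,g)$ be a compact connected Riemannian manifold of class $\EW$ with nonempty boundary and $n\ge3$.
Let $f_1,\dots,f_N\in H^{1/2}(\partial M)$, and let $O\subset M^\circ$ be nonempty and open.
Then there are $\rho_+,\rho_-\in\EW(M)$, compactly supported in $O$ and arbitrarily small in $C^\infty(M)$, such that the metrics $g_\pm=e^{2\rho_\pm/(n-2)}g$ satisfy
\[
  \Lambda_{g_+}f_k=\Lambda_{g_-}f_k\quad\text{on }\partial M\qquad(1\le k\le N),
\]
while no isometry from $(M,g_+)$ to $(M,g_-)$ fixes a nonempty open subset of $\partial M$ pointwise.
\end{theorem}

Say that a set of inputs \emph{determines} a class of metrics if any two metrics of the class with the same measurements on $\partial M$ for these inputs are related by an isometry fixing $\partial M$.
In the non-quasianalytic case, metrics of class $\EW$ exist by partitions of unity.
Corollary~\ref{cor:smooth} and Theorem~\ref{thm:finite} therefore give a dichotomy.

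\begin{corollary}\label{cor:dichotomy}
Let $\W$ be moderate, and let $M$ be a compact connected $\EW$ manifold with nonempty boundary and $n\ge3$.
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The weight $\W$ is quasianalytic.
\item Some single smooth input determines the metrics of class $\EW$ on $M$.
\item Some finite set of inputs determines the metrics of class $\EW$ on $M$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{thm:finite} gives a pair near every metric $g$.
For general $N$ we do not prove that $g$ itself can be one of the two.
For $N\le n-1$ there is an elementary smooth partner of $g$.
In a chart where the differentials $\dd u_g^{f_k}$ have constant rank, choose a smooth compactly supported field $X\not\equiv0$ annihilating them, and add $X\otimes X$ to the conductivity $\gamma=\sqrt{\det g}\,g^{-1}$.
The solutions do not change, and the volume $\int(\det\gamma)^{1/(n-2)}\dd x$ increases.
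In particular, Theorem~\ref{thm:one} needs both metrics to be quasianalytic.
\end{remark}

\subsubsection{Smooth manifolds without compactness or completeness}

Let $(M,g)$ now be arbitrary, and put $M^\Gamma=M^\circ\cup\Gamma$.
For $f\in C_c^\infty(\Gamma)$ define
\begin{equation}\label{eq:energy}
  Q_g^\Gamma(f)=\inf\Bigl\{\int_M|\dd v|_g^2\,\dd V_g:\ v\in\operatorname{Lip}_c(M^\Gamma),\ v|_\Gamma=f\Bigr\}.
\end{equation}
For compact $M$ this equals $\int_\Gamma f\Lambda_gf\,\dd S_g$, the datum used in \cite{OAI}.
In general it describes the experiment in which the rest of the boundary, however irregular, and all ends are grounded.
A closed subset $S$ of a manifold without boundary has \emph{capacity zero} if, for each compact $S'\subset S$, there are Lipschitz functions with a common compact support which equal one near $S'$ and tend to zero in $H^1$.

\begin{theorem}\label{thm:open}
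Let $(M_1,g_1)$ and $(M_2,g_2)$ be any connected smooth Riemannian $n$-manifolds, $n\ge3$, which share $\Gamma$.
Then $Q_{g_1}^\Gamma=Q_{g_2}^\Gamma$ if and only if there are sets $S_j\subset M_j^\circ$ of capacity zero, closed in $M_j^\Gamma$, and an isometry
\[
  F:M_1^\Gamma\setminus S_1\longrightarrow M_2^\Gamma\setminus S_2,\qquad F|_\Gamma=\Id.
\]
If both manifolds are complete, equality of the data gives an isometry $M_1\to M_2$ fixing $\Gamma$.
\end{theorem}

This extends the theorem of \cite{OAI} from compact to arbitrary manifolds, and gives the smooth counterpart of \cite{LTU}.
Its proof rests on the local continuation theorem of \cite{CFKU}, which adapts the argument of \cite{OAI}.
What we add is a globalization that works without compactness.
The other results of this paper are independent of \cite{OAI,CFKU}.

\subsection{Summary and organization}

Table~\ref{tab:results} compares the results with the closest earlier ones.

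\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Result}&\textbf{Regularity}&\textbf{Manifold}&\textbf{Data}\\\hline
\cite{CJLT}&Quasianalytic&Compact&Whole local map\\\hline
\cite{OAI,CFKU}&$C^\infty$&Compact&Whole local map\\\hline
Thm.~\ref{thm:one}&Quasianalytic along geodesics&Complete&One measurement\\\hline
Thm.~\ref{thm:finite}&Non-quasianalytic $\EW$&Compact&Finitely many never suffice\\\hline
Thm.~\ref{thm:open}&$C^\infty$&Arbitrary&Whole local map\\\hline
\end{tabular}
\medskip
\caption{Regularity, geometry and amount of data.}\label{tab:results}
\end{table}

Section~\ref{sec:one} proves Theorem~\ref{thm:one} and Corollary~\ref{cor:smooth} by microlocal ellipticity and continuation of local isometries.
Section~\ref{sec:finite} proves Theorem~\ref{thm:finite} by Newton iteration and the Borsuk--Ulam theorem.
Section~\ref{sec:open} proves Theorem~\ref{thm:open}.
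Throughout, \emph{unique continuation} means Aronszajn's theorem~\cite{Aro}: a harmonic function on a connected smooth manifold that vanishes to infinite order at an interior point is zero.

\section{Quasianalytic uniqueness from one measurement}\label{sec:one}

In Subsections~\ref{sub:boundary} and~\ref{sub:continuation} we assume the hypotheses of Theorem~\ref{thm:one}.
The singularities of $f$ are used twice.
They first give a local isometry near $V$, and they then prevent its continuation from taking an interior point to the boundary.
Condition (P2) makes the continuation single-valued.
Subsection~\ref{sub:generic} constructs the inputs.

\subsection{Boundary determination from one input}\label{sub:boundary}

We recall that the DtN map of a compact manifold is a classical pseudodifferential operator of order one, with principal symbol $|\xi|_g$.

\begin{lemma}[Lee--Uhlmann]\label{lem:LU}
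Let two compact smooth Riemannian $n$-manifolds, $n\ge3$, share a coordinate patch $V_1$.
Write their metrics as $\dd t^2+h_j(t,y)$ in boundary normal coordinates.
Suppose that the operators $\Lambda_{g_j}$, or the operators $\sqrt{\det h_j(0,\cdot)}\,\Lambda_{g_j}$, have the same full symbol over $V_1$.
Then $\partial_t^kh_1=\partial_t^kh_2$ on $V_1$ for every $k\ge0$.
\end{lemma}

\begin{proof}
The first case is \cite[Section~1]{LeU}.
In the second, the principal symbol gives the matrix $(\det h_j)h_j^{-1}$ at $t=0$, whose determinant is $(\det h_j)^{n-2}$.
So the two factors agree, and we are in the first case.
\end{proof}

The next lemma is the only place where quasianalyticity is used.

\begin{lemma}\label{lem:jacobi}
Let $c_j:[0,1]\to M_j$ be geodesics.
Let $A:T_{c_1(0)}M_1\to T_{c_2(0)}M_2$ be a linear isometry that takes $\dot c_1(0)$ to $\dot c_2(0)$ and $\nabla^kR_1$ to $\nabla^kR_2$ for all $k\ge0$.
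Extend $A$ along the geodesics by parallel transport.
Then $A$ takes Jacobi fields along $c_1$ to Jacobi fields along $c_2$.
\end{lemma}

\begin{proof}
Write the operators $R_j(\cdot,\dot c_j)\dot c_j$ as matrices in parallel frames that correspond under $A$.
Their derivatives at $t=0$ are components of $\nabla^kR_j$, so their difference is flat at $0$.
It also satisfies the bounds of Definition~\ref{def:geodesic}.
By the Denjoy--Carleman theorem~\cite[Theorem~1.3.8]{Hor} it vanishes, and the two Jacobi equations coincide.
\end{proof}

For $\{i,j\}=\{1,2\}$, a \emph{matching map} is a local isometry $\varphi$ from an open subset of $M_i^\circ$ into $M_j^\circ$ with $u_j\circ\varphi=u_i$.
Its germs are \emph{matching germs}.
The inverse of a matching germ is again one.

\begin{proposition}\label{prop:seed}
There exists a matching germ.
\end{proposition}

\begin{proof}
Choose a small coordinate patch $V_0\Subset V$ and compact smooth domains $\Omega_j\subset M_j$ that are neighborhoods of $V_0$ in $M_j$.
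Let $\Lambda_j$ be the DtN map of $\Omega_j$, and let $\chi\in C_c^\infty(V_0)$ equal one on a nonempty open set $V_1$.
On $\Omega_j$, the function $u_j$ differs from the harmonic extension of $\chi f$ by a harmonic function that vanishes on $V_1$ and is therefore smooth up to $V_1$.
By \eqref{eq:data}, the function $(\Lambda_1-\Lambda_2)(\chi f)$ is smooth on $V_1$.

Suppose that some homogeneous term in the symbol of $\Lambda_1-\Lambda_2$ is not identically zero over $V_1$, and take the one of highest order.
At a point $(y,\xi)$ where it is nonzero, $\Lambda_1-\Lambda_2$ is elliptic of that order.
Microlocal elliptic regularity~\cite[Theorem~18.1.28]{Hor} gives $(y,\xi)\notin\operatorname{WF}(f)$, contrary to (P1).
Thus the full symbols agree over $V_1$.

Let $\varphi$ identify the boundary normal coordinates of the two metrics near a point of $V_1$.
By Lemma~\ref{lem:LU}, $\varphi^*g_2-g_1$ is flat on the boundary.
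Hence Lemma~\ref{lem:jacobi} applies to $A=\dd\varphi_y$ and the normal geodesics from $y$.
The coordinate fields $\partial_{y^\alpha}$ are Jacobi fields along these geodesics, and their initial data correspond under $A$.
Their inner products therefore agree, that is, $h_1(t,y)=h_2(t,y)$ for small $t$.
So $\varphi$ is a local isometry.

The harmonic function $u_1-u_2\circ\varphi$ is $C^1$ up to the boundary and has zero Cauchy data there.
Its extension by zero is weakly harmonic for any smooth extension of $g_1$, so it vanishes by unique continuation.
\end{proof}

\subsection{Continuation of local isometries}\label{sub:continuation}

We continue germs along paths, as in the Cartan--Ambrose--Hicks theorem~\cite{CE} and in~\cite{LeU}.
A \emph{half-ball} is a set $H=\{|x|<\varepsilon,\ x^n\ge0\}$ whose closure lies in a boundary chart, and $H^\circ$ is its part with $x^n>0$.
The first lemma holds for all smooth metrics.

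\begin{lemma}\label{lem:extend}
A local isometry $\varphi$ from $H^\circ$ into the interior of a complete $n$-manifold with boundary extends to a smooth isometric immersion of $H$ into that manifold.
\end{lemma}

\begin{proof}
Since $H^\circ$ is convex, $\varphi$ is Lipschitz, and it extends continuously by completeness.
Near a point of $H$ we may thus use one chart on the target.
The first derivatives of $\varphi$ are bounded there, and
\[
  \partial_a\partial_b\varphi^c=\Gamma_{ab}^d\,\partial_d\varphi^c-\widetilde\Gamma_{de}^c(\varphi)\,\partial_a\varphi^d\partial_b\varphi^e
\]
in terms of the Christoffel symbols of the two metrics.
By induction all derivatives are bounded, so the extension is smooth.
\end{proof}

A local isometry on a connected open set is determined by its $1$-jet at one point.
Hence the continuation of a matching germ along a path is unique if it exists.
Continuations along nearby paths use the same chain of local maps.
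Consequently, if a germ at $x\in H^\circ$ can be continued along every segment in $H^\circ$ issuing from $x$, it extends to a matching map on $H^\circ$.

\begin{lemma}\label{lem:alternative}
Let $c:[0,1]\to M_i^\circ$ be piecewise smooth, and let $\varphi_0$ be a matching germ at $c(0)$.
Either $\varphi_0$ can be continued along $c$ by matching germs $\varphi_t$, or it can be continued on an interval $[0,T)$, $T\le1$, and $\tilde c(t)=\varphi_t(c(t))$ converges to a point of $\partial M_j$ as $t\uparrow T$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a matching germ at $x$, and let $r$ be less than the injectivity radii of $M_i^\circ$ at $x$ and of $M_j^\circ$ at $\varphi(x)$.
The map $\exp_{\varphi(x)}\circ\,\dd\varphi_x\circ\exp_x^{-1}$ extends $\varphi$ to the ball $B(x,r)$.
The differential of the exponential map is given by Jacobi fields, so this extension is an isometry by Lemma~\ref{lem:jacobi}.
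It is a matching map by unique continuation.

If the continuation does not exist on $[0,1]$, its maximal interval has the form $[0,T)$.
The path $\tilde c$ has the same speed as $c$, so it has a limit $q\in M_j$.
If $q\in M_j^\circ$, the radius $r$ can be chosen independently of $t$ near $T$, and the continuation reaches $T$.
This contradicts maximality.
\end{proof}

\begin{proposition}\label{prop:paths}
Every matching germ can be continued along every piecewise smooth path in $M_i^\circ$ issuing from its base point.
\end{proposition}

\begin{proof}
Otherwise $\tilde c(t)\to q\in\partial M_j$ as in Lemma~\ref{lem:alternative}.
The strong maximum principle gives $u_j(q)=u_i(c(T))>0$, so $q\in\Gamma$.
Let $d>0$ be the distance from $c(T)$ to $\partial M_i$.
Choose a half-ball $H\subset M_j$ centered at $q$ in which all coordinate segments have length less than $d/3$.
Choose $t<T$ with $\tilde c(t)\in H^\circ$ and with $c(t)$ within distance $d/3$ of $c(T)$.

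Now continue the inverse germ $\varphi_t^{-1}$ along the segments in $H^\circ$ issuing from $\tilde c(t)$.
The image paths stay at distance at least $d/3$ from $\partial M_i$, so these continuations exist by Lemma~\ref{lem:alternative}.
Lemma~\ref{lem:extend} gives a smooth map $\psi:H\to M_i$ with $u_j=u_i\circ\psi$, and its image lies in $M_i^\circ$.
Since $u_i$ is smooth there, $f$ is smooth near $q$.
This contradicts (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $H\subset M_1$ be a half-ball whose face $H\cap\partial M_1$ lies in $\Gamma$.
By Proposition~\ref{prop:paths} and Lemma~\ref{lem:extend}, any matching germ at a point of $H^\circ$ extends to a smooth isometric immersion $\varphi:H\to M_2$ with $u_2\circ\varphi=u_1$.
No point $y$ of the face is mapped into $M_2^\circ$, since otherwise $f=u_2\circ\varphi$ would be smooth near $y$.
As $u_2(\varphi(y))=f(y)>0$, the face is mapped into $\Gamma$.
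The restriction of $\varphi$ to the face is thus a local diffeomorphism of $\Gamma$ preserving $f$, and by (P2) it is the identity.

It follows that $\varphi$ maps the inward normal geodesic from $y$ in $M_1$ to the one from $y$ in $M_2$.
This determines $\varphi$ near the face, and hence on $H^\circ$.
So there is at most one matching germ at each point of $H^\circ$.

Continuation along a path is a bijection between the matching germs at its two endpoints.
By Propositions~\ref{prop:seed} and~\ref{prop:paths}, there is therefore exactly one matching germ at each point of $M_1^\circ$.
These germs define a matching map $F:M_1^\circ\to M_2^\circ$.
In the same way there is exactly one matching germ at each point of $M_2^\circ$, and we obtain $F':M_2^\circ\to M_1^\circ$.
Since inverses of matching germs are matching germs, $F'=F^{-1}$.
By Lemma~\ref{lem:extend}, both maps extend smoothly to the boundary, and the extensions are inverse to each other.
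The first paragraph gives $F|_\Gamma=\Id$.
\end{proof}

\subsection{Generic inputs}\label{sub:generic}

Here $M$ is compact, and we write $X_+^m=X_+^m(\Gamma)$.

\begin{lemma}\label{lem:generic}
For $2\le m<\infty$, the functions whose restriction to $\Gamma$ is a probe form a residual subset of $X_+^m$.
\end{lemma}

\begin{proof}
The nonnegative functions in $C_c^\infty(\Gamma)$ that are positive on a given compact subset of $\Gamma$ are dense in $X_+^m$.
In particular, positivity on $\Gamma$ is a residual condition.
Let $f$ be such a function, positive on the support of a cutoff $\chi\not\equiv0$ in a chart, and let $\xi\ne0$.
Then
\[
  f_\lambda=f+\lambda^{-m-1/2}\chi(y)\cos(\lambda\xi\cdot y)
\]
belongs to $X_+^m$ for large $\lambda$ and tends to $f$.

Take countably many classical pseudodifferential operators $A$ of order zero, with nonzero principal symbols and compactly supported kernels in $\Gamma\times\Gamma$, such that every nonempty open cone in $T^*\Gamma\setminus0$ contains the microsupport of one of them.
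Each set $\{f:\|Af\|_{H^{m+1}}\le k\}$, $k\in\mathbb N$, is closed.
It has empty interior, because $\|Af_\lambda\|_{H^{m+1}}\ge c\lambda^{1/2}$ for large $\lambda$ if $\chi$ and $\xi$ are chosen where $A$ is elliptic.
Outside these sets, $\operatorname{WF}(f)$ meets every open cone.
Since it is closed, (P1) holds.

Next take disjoint closed coordinate balls $B,B'\subset\Gamma$ from a countable basis, and $k\in\mathbb N$.
Consider the set of $f$ for which $f=f\circ\psi$ on $B$ for some $\psi:B\to B'$ with $\|\psi\|_{C^{m,1}}\le k$.
It is closed by the Arzel\`a--Ascoli theorem.
If $f$ is smooth and $\operatorname{supp}\chi\subset B$, then $f_\lambda\circ\psi=f\circ\psi$ is bounded in $C^{m,1}(B)$ uniformly in $\psi$, whereas $f_\lambda$ is unbounded.
So the set has empty interior.
A diffeomorphism other than the identity moves some point, so every $f$ violating (P2) lies in one of these countably many sets.
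\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Any isometry $F$ between metrics of class $\EW$ is of class $\EW$.
Indeed, normal coordinates are of this class, and $F$ is linear in them.
This applies in $M^\circ$ and also on $\partial M$ with the induced metrics.
Near the boundary, $F$ has the form $(y,t)\mapsto(F(y),t)$ in boundary normal coordinates, which are of class $\EW$ by \cite[Lemma~2.1(iv)]{CJLT}.
Thus the case $m<\infty$ follows from Theorem~\ref{thm:one} and Lemma~\ref{lem:generic}.

Let $m=\infty$.
Fix a countable family of coordinate balls forming a basis, where the balls at boundary points reach across the boundary.
For each metric of class $\EW$ there are an integer $k$ and finitely many of these balls, covering $M$, on which the extended coefficients satisfy $g\ge k^{-1}I$ and $|\partial^\alpha g|\le k^{|\alpha|+1}W_{|\alpha|}$.
By the Arzel\`a--Ascoli theorem, the metrics of class $\EW$ therefore form a $\sigma$-compact set in the $C^\infty$ topology.
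The pairs with $\Lambda_{g_1}^\Gamma\ne\Lambda_{g_2}^\Gamma$ form a relatively open set of pairs, and hence a union of compact sets $\mathcal K_1,\mathcal K_2,\dots$.
Put
\[
  \mathcal B_l=\{f\in X_+^2:\ \Lambda_{g_1}f=\Lambda_{g_2}f\text{ on }V\text{ for some }(g_1,g_2)\in\mathcal K_l\}.
\]
This set is closed in $X_+^2$, because $\Lambda_gf\in\mathcal D'(\partial M)$ depends continuously on $(g,f)$.
It contains no probe, by Theorem~\ref{thm:one} and the invariance of $\Lambda_g^\Gamma$ under isometries fixing $\Gamma$.

If $\mathcal B_l\cap X_+^\infty$ had interior points in $X_+^\infty$, it would contain $\mathcal O\cap X_+^\infty$ for some finite $m'\ge2$ and some nonempty open $\mathcal O\subset X_+^{m'}$.
By density and closedness, $\mathcal O\subset\mathcal B_l$, contrary to Lemma~\ref{lem:generic}.
So the $f\in X_+^\infty$ lying in no $\mathcal B_l$ form a residual set.
For such $f$, equality of the measurements forces $\Lambda_{g_1}^\Gamma=\Lambda_{g_2}^\Gamma$.
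By continuity the measurements for a probe in $X_+^2$ then agree on $\Gamma$, and Theorem~\ref{thm:one} gives $F$.
\end{proof}

\section{Nonuniqueness from finitely many measurements}\label{sec:finite}

In this section we prove Theorem~\ref{thm:finite}.
We may assume that $N\ge1$ and that $f_1,\dots,f_N$ are linearly independent modulo constants.
A map $U:M\to\R^N$ is harmonic for $e^{2\rho/(n-2)}g$ exactly when
\begin{equation}\label{eq:system}
  \Delta_gU+\langle\dd\rho,\dd U\rangle_g=0.
\end{equation}
This is a system of $N$ equations for $N+1$ unknowns.
We construct families of solutions with arbitrarily many parameters whose Neumann data lie in a fixed finite-dimensional affine space.

\subsection{A rank condition}

Fix $\EW$ coordinates centered at a point of $O$, with $g(0)=I$.
Let $p=g^{ab}(x)\xi_a\xi_b$ and $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$.
For a function $u(x)$, the function $H_p^ju$ is a homogeneous polynomial of degree $j$ in $\xi$.
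For $\zeta\in\C^n$ put
\[
  \ell_{j,\zeta}(u)=(H_p^ju)(0,\zeta)=(2\zeta\cdot\partial)^ju(0)+\text{derivatives of lower order}.
\]
Let $U_\rho$ solve \eqref{eq:system} with boundary values $(f_1,\dots,f_N)$, and set $J=2n+2N$.

\begin{lemma}\label{lem:rank}
There are $\rho\in\EW$, compactly supported in $O\setminus\{0\}$ and arbitrarily small in $C^\infty$, such that
\begin{equation}\label{eq:rank}
  \operatorname{span}_\C\{\ell_{j,\zeta}(U_\rho):1\le j\le J\}=\C^N
  \quad\text{whenever }\zeta\in\C^n\setminus\{0\},\ \zeta\cdot\zeta=0.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Sigma=\{(\zeta,a)\in\C^n\times\C^N:\zeta\cdot\zeta=0,\ |\zeta|=|a|=1\}$ is a compact manifold of real dimension less than $J$.
We must make
\[
  \Theta(\rho,\zeta,a)=\bigl(\ell_{j,\zeta}(a\cdot U_\rho)\bigr)_{1\le j\le J}\in\C^J
\]
nonzero on $\Sigma$.
Fix $(\zeta,a)$ and put $u=a\cdot U_0$, a nonconstant harmonic function.
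Let $G$ be the Dirichlet Green function of $-\Delta_g$, and put $\mu_j(y)=\ell_{j,\zeta}(G(\cdot,y))$.
The derivative of $\Theta_j$ at $\rho=0$ in the direction $\rho'$ is
\begin{equation}\label{eq:dTheta}
  \int\mu_j\langle\dd\rho',\dd u\rangle\,\dd V_g=-\int\rho'\langle\dd\mu_j,\dd u\rangle\,\dd V_g,
\end{equation}
with the complex bilinear pairing.

By unique continuation, $u-u(0)=P+O(|y|^{d+1})$, where $P\ne0$ is a homogeneous Euclidean harmonic polynomial of degree $d\ge1$.
The singularity of $G$ on the diagonal and the relation $\zeta\cdot\zeta=0$ give
\[
  \mu_j=\kappa_j(\zeta\cdot y)^j|y|^{2-n-2j}+o(|y|^{2-n-j}),\qquad\kappa_j\ne0,
\]
and this expansion may be differentiated.
Hence
\[
  \langle\dd\mu_j,\dd u\rangle
  =\kappa_j\frac{(\zeta\cdot y)^{j-1}}{|y|^{n+2j}}
  \Bigl[j|y|^2\,\zeta\cdot\nabla P-d(n-2+2j)(\zeta\cdot y)P\Bigr]+o(|y|^{d-n-j}).
\]
The bracket is not zero, because $|y|^2$ is irreducible in $\C[y]$ for $n\ge3$ and divides neither $\zeta\cdot y$ nor a nonzero harmonic polynomial.
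The leading terms have distinct degrees $d-n-j$, so the functions $\langle\dd\mu_j,\dd u\rangle$ are linearly independent over $\C$ on $O\setminus\{0\}$.

Since $\W$ is not quasianalytic, $\EW$ contains mollifiers, and its compactly supported elements are dense in $C_c^\infty$.
By \eqref{eq:dTheta}, the derivatives of $\Theta$ in real directions $\rho'$ of this kind span $\C^J$ over $\C$.
Their real span thus has dimension at least $J$.
By compactness of $\Sigma$, there are a finite-dimensional space $\mathcal T$ of such functions and a neighborhood $\mathcal T_0$ of $0$ in $\mathcal T$ such that $\dd\Theta$ has real rank at least $J$ on $\mathcal T_0\times\Sigma$.
The zero set of $\Theta$ there lies locally in submanifolds of dimension $\dim\mathcal T+\dim\Sigma-J<\dim\mathcal T$.
Its projection to $\mathcal T_0$ has measure zero, and any $\rho$ outside this projection satisfies \eqref{eq:rank}.
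\end{proof}

We replace $g$ by $e^{2\rho/(n-2)}g$ with $\rho$ as in the lemma.
This does not change the metric near $0$.
From now on \eqref{eq:rank} holds for the $g$-harmonic map $U_0$.

\subsection{A right inverse with compact support}

The linearization of \eqref{eq:system} at a pair $z=(\rho,U)$, not necessarily a solution, is
\[
  L_z(s,w)=Aw+\langle\dd s,\dd U\rangle,\qquad A=\Delta_g+\langle\dd\rho,\dd\,\cdot\,\rangle.
\]
Put $z_0=(0,U_0)$.
The next lemma is in the spirit of Gromov's algebraic solution of underdetermined systems~\cite[Section~2.3.8]{Gro}.

\begin{lemma}\label{lem:algebra}
There are an integer $D\ge2$ and a polynomial $\mathfrak d$ in finitely many derivatives of $z$ and of the coefficients of $\Delta_g$, nonzero at $x=0$ when $z=z_0$, with the following property.
Where $\mathfrak d\ne0$, there are differential operators $T_\alpha$, $|\alpha|=D$, and matrices $C_{\alpha\gamma}$ such that
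\begin{equation}\label{eq:algebra}
  \partial^\alpha\phi=L_zT_\alpha\phi+\sum_{|\gamma|<D}\partial^\gamma(C_{\alpha\gamma}\phi)
\end{equation}
for all $\R^N$-valued $\phi$.
The $C_{\alpha\gamma}$ and the coefficients of $T_\alpha$ are fixed polynomials in $1/\mathfrak d$ and finitely many such derivatives.
\end{lemma}

\begin{proof}
Define operators from scalar to $\R^N$-valued functions by $R_1s=2\langle\dd s,\dd U\rangle$ and $R_{j+1}=AR_j-R_jA$.
With $\xi$ as the symbol of $\partial$, the operator $R_j$ has order $j$ and principal symbol $H_p^jU$.
Moreover $R_j=L_zY_j$, where
\[
  Y_1s=(2s,0),\qquad Y_{j+1}s=(0,R_js)-Y_jAs.
\]
At $x=0$ and $z=z_0$, the matrix $(pI_N,H_pU,\dots,H_p^JU)$ has rank $N$ for every $\xi\in\C^n\setminus\{0\}$.
This is clear if $p\ne0$, and it is \eqref{eq:rank} if $p=0$.
By the Nullstellensatz, the ideal generated by its $N\times N$ minors contains all monomials of some degree $D\ge J$.
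By Cramer's rule, the linear map
\[
  (b_0,b_1,\dots,b_J)\longmapsto pb_0+\sum_{j=1}^Jb_jH_p^jU
\]
is then onto the homogeneous vector polynomials of degree $D$.
Here $b_0$ is a homogeneous vector polynomial of degree $D-2$, and $b_j$ is a homogeneous scalar polynomial of degree $D-j$.
Taking real parts, we may work over $\R$.

Let $\mathfrak d$ be a maximal minor of this linear map that is nonzero at $(0,z_0)$.
Where $\mathfrak d\ne0$, inverting the corresponding submatrix gives a preimage $(b_j^{\alpha k}(x,\xi))_j$ of $\xi^\alpha e_k$.
Set
\[
  T_\alpha\phi=\sum_{k=1}^N\Bigl[\bigl(0,b_0^{\alpha k}(x,\partial)\phi_k\bigr)+\sum_{j=1}^JY_jb_j^{\alpha k}(x,\partial)\phi_k\Bigr].
\]
Then $\partial^\alpha-L_zT_\alpha$ has order less than $D$, which is \eqref{eq:algebra}.
\end{proof}

Let $m_0\ge2$ bound the orders of the derivatives occurring in these polynomials.
On a small cube $\mathcal C=[-\delta,\delta]^n\subset O$ we use the norms
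\begin{equation}\label{eq:norm}
  \|a\|_r=\sum_\alpha\frac{r^{|\alpha|}}{\alpha!\,\widehat W_{|\alpha|}}\sup_{\mathcal C}|\partial^\alpha a|,\qquad0<r\le1;
\end{equation}
compare the norms in~\cite{BF}.
They are submultiplicative, because $\widehat W_j\widehat W_k\le\widehat W_{j+k}$.
A smooth function supported in $\mathcal C$ is of class $\EW$ if and only if one of these norms is finite.
If $a$ is of class $\EW$ near $0$, then $\|a-a(0)\|_r\to0$ as $\delta,r\to0$.

Since $W_{2k}\le C^{2k}W_k^2$, the nondecreasing sequence $W_k^{1/k}$ grows at most polynomially.
Also $(W_{k+1}/W_k)^k\le W_{2k}/W_k\le C^{2k}W_k$.
Hence $W_{k+1}/W_k\le C(k+1)^\sigma$ for some $\sigma\ge1$, and termwise comparison gives
\begin{equation}\label{eq:cauchy}
  \|\partial_ia\|_{r'}\le\frac1r\sup_k\Bigl[\Bigl(\frac{r'}r\Bigr)^k\frac{W_{k+1}}{W_k}\Bigr]\|a\|_r
  \le\frac C{(r-r')^\sigma}\|a\|_r\qquad(r'<r).
\end{equation}

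Fix $\theta_1\in\EW(\R)$ supported in $(-1,1)$ with integral one, and put $\theta(x)=\prod_i\delta^{-1}\theta_1(x_i/\delta)$.
For $|\beta|<D$, let $Z_\beta$ solve $\Delta_gZ_\beta=\partial^\beta\theta$ in $M$ with zero boundary values.
These functions are of class $\EW$ in $M^\circ$.
Our unknown is $v=(\rho,w,c)$, where $\rho$ and the $\R^N$-valued function $w$ are supported in $\mathcal C$, and $c=(c_\beta)_{|\beta|<D}$ with $c_\beta\in\R^N$.
Set
\begin{gather*}
  U(v)=U_0+w+\sum_{|\beta|<D}c_\beta Z_\beta,\qquad
  \Phi(v)=\Delta_gU(v)+\langle\dd\rho,\dd U(v)\rangle,\\
  |v|_r=|c|+\sum_{|\alpha|\le m_0}\|\partial^\alpha(\rho,w)\|_r.
\end{gather*}
The function $\Phi(v)$ is supported in $\mathcal C$, and $\Phi$ is a quadratic polynomial in $v$ with $\Phi(0)=0$.

\begin{proposition}\label{prop:inverse}
For $\delta$ small there are positive constants $r_*,\varepsilon_0,\kappa,C$ and an integer $l$ such that the following holds.
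If $0<r'<r\le r_*$ and $|v|_r\le\varepsilon_0$, then $\dd\Phi(v)$ has a linear right inverse $\mathcal S_v$ on the functions $E$ supported in $\mathcal C$ with $\|E\|_r<\infty$, and
\begin{equation}\label{eq:tame}
  |\mathcal S_vE|_{r'}\le C(r-r')^{-\kappa}\|E\|_r.
\end{equation}
It is independent of $r$ and continuous in $v$ for these norms.
Moreover $\sup|\mathcal S_0E|\le C\|E\|_{C^l}$.
\end{proposition}

\begin{proof}
For $a$ supported in $\mathcal C$ put
\[
  P_ia=\delta^{-1}\theta_1(x_i/\delta)\int_{-\delta}^\delta a\,\dd x_i,\qquad
  B_ia=\int_{-\delta}^{x_i}(1-P_i)P_{i-1}\cdots P_1a\,\dd x_i.
\]
These functions are supported in $\mathcal C$, and $a=\sum_i\partial_iB_ia+\theta\int a\,\dd x$.
There is $r_0\in(0,1]$, depending only on $\theta_1$, such that the $P_i$ are uniformly bounded for $r\le r_0\delta$.
Since $\widehat W_k$ is nondecreasing, integration from $-\delta$ to $x_i$ has norm at most $2\delta+r$.
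Thus $\|B_i\|\le C\delta$, with $C$ independent of $\delta$ and $r\le r_0\delta$.

Let $\Psi=(\Psi_\beta)_{|\beta|<D}$ be a tuple of $\R^N$-valued functions supported in $\mathcal C$.
Decompose each $\Psi_\beta$ as above, and apply \eqref{eq:algebra} to the derivatives of order $D$.
This gives
\begin{equation}\label{eq:decomp}
  \sum_\beta\partial^\beta\Psi_\beta
  =L_zT\Psi+\sum_\beta\partial^\beta\theta\int\Psi_\beta\,\dd x+\sum_{|\gamma|<D}\partial^\gamma(K_z\Psi)_\gamma,
\end{equation}
where
\[
  T\Psi=\sum_{|\beta|=D-1}\sum_iT_{\beta+e_i}B_i\Psi_\beta,\qquad
  (K_z\Psi)_\gamma=\sum_{\beta+e_i=\gamma}B_i\Psi_\beta+\sum_{|\beta|=D-1}\sum_iC_{\beta+e_i,\gamma}B_i\Psi_\beta.
\]
Suppose that $\delta$ is small and that the derivatives of $z-z_0$ of order at most $m_0$ have norms below a small constant.
Then $\mathfrak d$ is close in norm to a fixed nonzero number.
So $1/\mathfrak d$, the $C_{\alpha\gamma}$ and the coefficients of $T_\alpha$ are bounded in norm, independently of $\delta$ and $r$.
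We fix $\delta$ so small that $\|K_z\|\le1/4$.
We then fix $r_*\le r_0\delta$ such that the derivatives of the $Z_\beta$ of order at most $m_0$ have finite norms.

Take $z=(\rho,U(v))$, which satisfies the smallness condition if $\varepsilon_0$ is small.
We have
\[
  \dd\Phi(v)(\rho',w',c')=L_z(\rho',w')+\sum_\beta c_\beta'\bigl(\partial^\beta\theta+\langle\dd\rho,\dd Z_\beta\rangle\bigr).
\]
Let $K_v'\Psi$ be $K_z\Psi$ with $\sum_\beta\langle\dd\rho,\dd Z_\beta\rangle\int\Psi_\beta\,\dd x$ subtracted from the component $\gamma=0$.
For $\varepsilon_0$ small, $\|K_v'\|\le1/2$.
Place $E$ in the component $\beta=0$ and define
\[
  \Psi=(1-K_v')^{-1}(E,0,\dots,0),\qquad
  \mathcal S_vE=\Bigl(T\Psi,\ \Bigl(\int\Psi_\beta\,\dd x\Bigr)_\beta\Bigr).
\]
Then \eqref{eq:decomp} says that $\dd\Phi(v)\mathcal S_vE=E$, and \eqref{eq:tame} follows from \eqref{eq:cauchy}.
The formulas show continuity in $v$ and independence of $r$.

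Finally, let $l$ bound the orders of the $T_\alpha$.
The bounds for $B_i$ and $K_0'=K_{z_0}$ remain valid, with the same constants, if the sum in \eqref{eq:norm} is restricted to $|\alpha|\le l$.
Hence $\|\Psi\|_{C^l}\le C\|E\|_{C^l}$ when $v=0$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:kernel}
The components $\rho$ of the elements of $\ker\dd\Phi(0)$ of class $\EW$ span an infinite-dimensional space.
\end{lemma}

\begin{proof}
Let $\rho_\lambda=\theta\cos(\lambda x_1)$.
We have $e^{-i\lambda x_1}\Delta_ge^{i\lambda x_1}=-\lambda^2g^{11}+\lambda A_1+\Delta_g$ with $A_1$ of first order.
Successive division by $g^{11}$ therefore gives a finite sum $w_\lambda=\operatorname{Re}\bigl(e^{i\lambda x_1}\sum_{j\ge1}\lambda^{-j}a_j\bigr)$, with $a_j\in\EW$ supported in $\operatorname{supp}\theta$, such that $E_\lambda=L_{z_0}(\rho_\lambda,w_\lambda)\to0$ in $C^l$ as $\lambda\to\infty$.
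Then $(\rho_\lambda,w_\lambda,0)-\mathcal S_0E_\lambda$ lies in the kernel, and its first component is $\rho_\lambda+o(1)$ uniformly.
These components tend to zero weakly in $L^2$ but not uniformly, so they lie in no finite-dimensional space.
\end{proof}

\subsection{Newton iteration}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $q$ be the dimension of the space of parameters $c$.
By Lemma~\ref{lem:kernel}, choose $v^0,\dots,v^q\in\ker\dd\Phi(0)$ with linearly independent first components $\rho^0,\dots,\rho^q$.
Decrease $r_*$ so that all $|v^k|_{r_*}$ are finite.
For $a$ in the unit sphere $\mathbb S^q\subset\R^{q+1}$ and small $\varepsilon>0$, define
\[
  v_0=\varepsilon\sum_ka_kv^k,\qquad v_{i+1}=v_i-\mathcal S_{v_i}\Phi(v_i).
\]
Put $\tau_i=(1+2^{-i})r_*/2$ and $\eta_i=\|\Phi(v_i)\|_{\tau_i}$.
Since $\Phi$ is quadratic, $\eta_0\le C\varepsilon^2$.
As long as $|v_i|_{\tau_i}\le\varepsilon_0$, estimate \eqref{eq:tame} gives
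\[
  |v_{i+1}-v_i|_{\tau_{i+1}}\le C2^{\kappa i}\eta_i,\qquad
  \eta_{i+1}\le C|v_{i+1}-v_i|_{\tau_{i+1}}^2\le C'2^{2\kappa i}\eta_i^2.
\]
For $\varepsilon$ small, induction yields $\eta_i\le2^{-(2\kappa+1)i}\eta_0$ and $|v_i-v_0|_{\tau_i}\le C\varepsilon^2$ for all $i$.
So the iteration converges in $|\cdot|_{r_*/2}$, uniformly in $a$.
The limit $v(a)=(\rho(a),w(a),c(a))$ is continuous in $a$ and of class $\EW$, and
\[
  \Phi(v(a))=0,\qquad\rho(a)=\varepsilon\sum_ka_k\rho^k+O(\varepsilon^2).
\]

By the Borsuk--Ulam theorem, $c(a)=c(-a)$ for some $a\in\mathbb S^q$.
Put $\rho_\pm=\rho(\pm a)$.
These functions are $O(\varepsilon)$ in $C^\infty$, and they are distinct for small $\varepsilon$.
The maps $U(v(\pm a))$ are $g_\pm$-harmonic, have boundary values $(f_1,\dots,f_N)$, and coincide outside $\mathcal C$.
Hence $\Lambda_{g_+}f_k=\Lambda_{g_-}f_k$ for all $k$.

Suppose that an isometry $F:(M,g_+)\to(M,g_-)$ fixes an open part of $\partial M$.
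The metrics agree near $\partial M$ and $F$ preserves normal geodesics, so $F$ is the identity on an open subset of $M^\circ$.
It is also a conformal transformation of $(M^\circ,g)$.
For $n\ge3$ such a transformation is determined by its $2$-jet at one point~\cite[Chapter~IV]{Kob}.
Thus $F=\Id$ and $\rho_+=\rho_-$, a contradiction.
Adding the function from Lemma~\ref{lem:rank} to $\rho_\pm$ gives the statement for the original metric.
\end{proof}

\section{Smooth uniqueness on arbitrary manifolds}\label{sec:open}

In this section we prove Theorem~\ref{thm:open}.
We pass to interior sources as in \cite{LaU,LTU}, and match points by the values of solutions as in \cite{LLS,CFKU}.
Harnack's inequality then replaces compactness, and an energy argument shows that the unmatched points have capacity zero.

\subsection{Green functions and local continuation}

By the Green function of a manifold we mean the minimal positive one, that is, the limit of the Dirichlet Green functions of an exhaustion.
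We use the following result without proof.

\begin{proposition}[{\cite[Theorem~2.1(i)]{CFKU}}]\label{prop:local}
Let $g_1,g_2$ be smooth metrics on a neighborhood $\mathcal U$ of $0\in\R^n$, $n\ge3$, such that the coordinates are harmonic for both.
Let $B\subset\mathcal U$ be one side of a smooth hypersurface through $0$.
Let $G_j$ be the restriction to $\mathcal U\times\mathcal U$ of the Green function of a manifold containing $(\mathcal U,g_j)$.
If $g_1=g_2$ on $B$, and $G_1=G_2$ on $B\times B$ off the diagonal, then $g_1=g_2$ near $0$.
\end{proposition}

This is the case of the cited theorem without lower order terms, described in \cite[Section~1.4]{CFKU}.
In the notation used there, $\omega_j=1$, $b_j=0$ and $U_j=V_j=x$, while $H=G_1-G_2$ for $x\in B$ and $H=0$ for $y\in B$.
The theorem is local and is formulated for a two-sided Green kernel on $\mathcal U$.
The Green function of a noncompact manifold is such a kernel.
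It differs locally from that of a compact domain by a smooth function, and so it has the same local bounds.

\begin{lemma}\label{lem:cap}
If $Q_{g_1}^\Gamma=Q_{g_2}^\Gamma$, one can attach a common exterior collar $E$ along $\Gamma$ so that $N_j=M_j^\Gamma\cup E$ are smooth Riemannian manifolds without boundary whose Green functions $G_j$ exist and agree on $E\times E$.
\end{lemma}

\begin{proof}
A minimizing sequence in \eqref{eq:energy} has differentials that are Cauchy in $L^2$.
By Poincar\'e's inequality it converges in $H^1_{\mathrm{loc}}(M_j^\Gamma)$ to a harmonic function $u_j^f$ with trace $f$.
The bilinear form of $Q_{g_j}^\Gamma$ is $(f,f')\mapsto\int_\Gamma f'\,\partial_\nu u_j^f\,\dd S_{g_j}$.

Let $V_1\Subset V_0\Subset\Gamma$ be small patches, and let $\Omega_j\subset M_j^\Gamma$ be compact smooth neighborhoods of $V_0$.
For $f\in C_c^\infty(V_1)$ we have $\|u_j^f\|_{H^1(\Omega_j)}\le C\|f\|_{H^{1/2}}$.
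The difference between $u_j^f$ and the harmonic extension of $f$ in $\Omega_j$ vanishes on $V_0$.
Its normal derivative is therefore bounded in every $C^k(V_1)$ by $C_k\|f\|_{H^{1/2}}$.
So the DtN maps of $\Omega_1$ and $\Omega_2$, multiplied by the boundary densities, have the same full symbol over $V_1$.
By Lemma~\ref{lem:LU}, the metrics have the same Taylor series along $\Gamma$ in boundary normal coordinates.

Borel's lemma gives a common smooth extension to a neighborhood of $\Gamma$ in $\Gamma\times(-\infty,0]$.
Let $E=\{-\epsilon(y)<t<0\}$ be a strictly thinner collar.
Then $N_j$ lies in a larger connected manifold in which its complement has interior points, so $G_j$ exists.
For $h\in C_c^\infty(E)$, Dirichlet's principle gives
\begin{align*}
  \iint G_j(x,y)h(x)h(y)\,\dd V\dd V
  &=\sup_{v\in\operatorname{Lip}_c(N_j)}\int_{N_j}\bigl(2hv-|\dd v|^2\bigr)\dd V\\
  &=\sup_{v\in C_c^\infty(E\cup\Gamma)}\Bigl[\int_E\bigl(2hv-|\dd v|^2\bigr)\dd V-Q_{g_j}^\Gamma(v|_\Gamma)\Bigr].
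\end{align*}
The last expression is independent of $j$, and polarization completes the proof.
\end{proof}

Fix a ball $E_0\Subset E$.
For $h\in C_c^\infty(E_0)$, write $G_jh=\int G_j(\cdot,y)h(y)\,\dd V(y)$.

\begin{lemma}\label{lem:embedding}
The functions $G_jh$ separate the points of $N_j$, and their differentials span every cotangent space.
If $G_jh(x_k)\to G_jh(x)$ for all $h$, with $x_k,x\in N_j$, then $x_k\to x$.
\end{lemma}

\begin{proof}
If one of the first two assertions failed, then $G_j(x,\cdot)-G_j(x',\cdot)$ with $x\ne x'$, or a derivative of $G_j(x,\cdot)$ in a nonzero $x$-direction, would vanish on $E_0$ away from its poles.
By unique continuation it would vanish everywhere away from the poles, contrary to its singularity.

For the last assertion, separation of points reduces us to excluding a subsequence that leaves every compact set.
Along it, the positive functions $G_j(x_k,\cdot)$ are eventually harmonic on each relatively compact open set, and they have bounded integrals against a fixed $h\ge0$, $h\not\equiv0$.
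By Harnack's inequality, a further subsequence converges to a function harmonic on all of $N_j$.
It equals $G_j(x,\cdot)$ on $E_0\setminus\{x\}$, and hence on $N_j\setminus\{x\}$.
This again contradicts the singularity at $x$.
\end{proof}

\subsection{The unmatched set}

Consider all local isometries $\varphi$ from open subsets of $N_1$ into $N_2$ such that $G_1h=(G_2h)\circ\varphi$ for all $h\in C_c^\infty(E_0)$.
By Lemma~\ref{lem:embedding}, they are restrictions of one injective local isometry $F$.
By Lemma~\ref{lem:cap}, its domain contains $E$, and $F|_E=\Id$.
Let $\mathcal M$ be the component of its domain containing $E_0$.
Unique continuation in $y$ from $E_0$ gives
\begin{equation}\label{eq:green}
  G_1(x,y)=G_2(F(x),F(y))\qquad(x,y\in\mathcal M,\ x\ne y).
\end{equation}

\begin{proposition}\label{prop:closed}
The graph of $F|_{\mathcal M}$ is closed in $N_1\times N_2$.
\end{proposition}

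\begin{proof}
Let $(p_1,p_2)$ lie in its closure, and suppose that $p_1\notin\mathcal M$.
Then $G_1h(p_1)=G_2h(p_2)$ for all $h$.
Neither point lies in $\overline{E_0}$, since $\overline{E_0}\subset\mathcal M$ is fixed by $F$ and the $G_1h$ separate points.
For each $j$, some $n$-tuple $(G_jh_1,\dots,G_jh_n)$ has nonzero Jacobian at $p_j$.
The two Jacobians are polynomial along the line joining the two choices of $(h_1,\dots,h_n)$, so one choice works for both.
We use these harmonic coordinates to identify neighborhoods of $p_1$ and $p_2$, disjoint from $\overline{E_0}$, with one open set $\mathcal U\subset\R^n$.

By Lemma~\ref{lem:embedding}, $F(x)\to p_2$ as $x\to p_1$ in $\mathcal M$.
After shrinking $\mathcal U$, the map $F$ is therefore the identity on $\mathcal M\cap\mathcal U$ in these coordinates.
Take a point of $\mathcal M$ very close to $p_1$, and the largest coordinate ball $B\subset\mathcal M$ centered there.
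Its boundary contains a point $p'\in\mathcal U\setminus\mathcal M$.
By \eqref{eq:green} and Proposition~\ref{prop:local}, $g_1=g_2$ on a ball about $p'$.
On that ball $G_1h=G_2h$ for all $h$, by unique continuation.
So the ball lies in the domain of $F$ and meets $\mathcal M$.
Hence $p'\in\mathcal M$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:capacity}
The sets $S_1=N_1\setminus\mathcal M$ and $S_2=N_2\setminus F(\mathcal M)$ have capacity zero.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $S_1$.
Fix $h\ge0$, $h\not\equiv0$, and put $u_j=G_jh>0$.
Let $v_{j,k}$ solve $-\Delta_{g_j}v_{j,k}=h$ with zero boundary values on the $k$-th domain of a smooth exhaustion of $N_j$, and extend it by zero.
Then $v_{j,k}\in\operatorname{Lip}_c(N_j)$ and $0\le v_{j,k}\uparrow u_j$.
Since $\int|\dd(v_{j,l}-v_{j,k})|^2=\int h(v_{j,l}-v_{j,k})$ for $l\ge k$, we also have $\dd v_{j,k}\to\dd u_j$ in $L^2(N_j)$.

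Define $v_k=\min(v_{1,k},v_{2,k}\circ F)$ on $\mathcal M$.
By Proposition~\ref{prop:closed}, $v_k$ has compact support in $\mathcal M$, and we extend it by zero to $N_1$.
Since $u_1=u_2\circ F$ and $F$ is an injective local isometry,
\[
  \int_{\mathcal M}|\dd(v_k-u_1)|^2\,\dd V\le\sum_{j=1}^2\int_{N_j}|\dd(v_{j,k}-u_j)|^2\,\dd V\longrightarrow0.
\]
Hence $v_k/u_1$ converges in $H^1_{\mathrm{loc}}(N_1)$ to the indicator function of $\mathcal M$.
An indicator function in $H^1_{\mathrm{loc}}$ of a connected manifold is constant almost everywhere, so the limit is $1$.
The functions $1-v_k/u_1$ thus equal one near $S_1$ and tend to zero in $H^1_{\mathrm{loc}}(N_1)$.
Multiplying them by a cutoff proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Suppose that the data agree.
By Proposition~\ref{prop:capacity}, $\mathcal M$ is dense in $N_1$, so it is the whole domain of $F$ and contains $E$.
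Proposition~\ref{prop:closed} then gives $\Gamma\subset\mathcal M$ and $F|_\Gamma=\Id$.
Hence $S_j\subset M_j^\circ$, and $F$ restricts to the required isometry.

Conversely, deleting $S_j$ does not change \eqref{eq:energy}.
Indeed, a competitor $v$ may be replaced by $(1-\chi_k)v$, where the Lipschitz functions $0\le\chi_k\le1$ have compact support in $M_j^\circ$, equal one near $S_j\cap\operatorname{supp}v$, and tend to zero in $H^1$.
So an isometry as in the statement gives equal data.

Finally, let both manifolds be complete, with equal data.
A set of capacity zero has zero $(n-1)$-dimensional Hausdorff measure~\cite[Section~4.7]{EG}.
In a chart, almost every translate of a segment therefore avoids it.
Curves can also be pushed off the boundary with an arbitrarily small change of length.
Hence $M_j$ is the completion of $M_j^\circ\setminus S_j$ for the length distance of the latter, and $F$ extends to a homeomorphism $M_1\to M_2$.
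By invariance of domain, it maps $M_1^\circ$ onto $M_2^\circ$.
Proposition~\ref{prop:closed} now shows that $S_1$ and $S_2$ are empty.
By Lemma~\ref{lem:extend}, $F$ and $F^{-1}$ are smooth up to the boundary.
\end{proof}

\end{document}
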